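# The infinite-temperature limit of the nonlinear electromagnetic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop photon functions of QED with four or more legs are known to stay finite as the temperature $T$ tends to infinity. We determine their limits for general nonstatic momenta and any electron mass. The four-photon function tends to a nonlocal, mass-independent expression, which we give both as an angular average and in elementary functions. All higher functions tend to zero, so the limiting nonlinear action is exactly quartic. The corrections are $O(1/T)$, and this order is attained for every even number of legs. The same limit is reached at large chemical potential. The quartic term survives for spatially uniform fields, where the thermal and vacuum parts had been thought to cancel.

## I. Introduction

In the vacuum, the quartic interaction induced between electromagnetic fields by an electron loop has been known since the work of Karplus and Neuman [1]. Brandt, Frenkel and Taylor [2] asked what becomes of it when $T$ is much larger than the electron mass $m$ and the external momenta. They argued indirectly that no $\log T$ appears, so that there is a finite limit. They evaluated it for slowly varying static fields, and obtained its thermal part for uniform fields. They left open the limit for general momenta, and the behaviour of nonstatic functions with more than four legs.

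Brandt and Frenkel [3] extended the argument for finiteness to any number $N$ of legs. They also concluded that, for uniform fields, the thermal part cancels the vacuum part. Venugopalan and Wirstam [4] treated static fields for all $N$, and found such a cancellation except for a term $(A^0)^4$. They noted that they could not treat nonstatic fields.

The work closest to ours is that of Brandt, Ferreira and Thuorst [5] (see also [6]). They proposed that the leading large-momentum part of the integrand is given by the collisionless Boltzmann equation, and checked this for $N\le4$, using computer algebra. Their formulae contain radial integrals depending on $m/T$, and they do not take the limit of the complete amplitude. Related cancellations in symmetrised loops are known for Fermi liquids [7].

Here we calculate the limit in general. Let $\Gamma_N$ be the complete one-loop function, including its vacuum part. Let $\mu$ be the chemical potential and $\Theta=\max(T,|\mu|)$. We show that, for every $N\ge4$, every $m\ge0$ and fixed momenta on any branch of the continued imaginary-time amplitude,

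$$\Gamma_N=\delta_{N4}\,\Gamma_\infty+O(1/\Theta). \tag{1.1}$$

The function $\Gamma_\infty$ is generated by the action

$$S_\infty=-\frac{e^4}{4\pi^2}\int d^4x\,\Big\langle \big(Y\cdot D^{-2}Y\big)\Big[\tfrac12\big(D^{-1}Y^0\big)^2+D^{-1}\big(Y\cdot D^{-2}\partial_tY\big)\Big]\Big\rangle . \tag{1.2}$$

Here $v=(1,\mathbf n)$, the brackets denote the average over unit vectors $\mathbf n$, $D=v\cdot\partial$ and $Y^\alpha=F^{\alpha\beta}v_\beta$.

In Sec. II we write the loop in terms of forward scattering amplitudes, keeping the ultraviolet regulator. In Sec. III we prove the correspondence proposed in [5] for all $N$. This leads in Sec. IV to a direct cancellation of the logarithm and to (1.1). We derive (1.2) in Sec. V. The Appendix contains the angular integrations and shows that the error estimate is optimal.

## II. The regulated thermal loop

The photons have momenta $k_a=(\omega_a,\mathbf k_a)$, which sum to zero, and arbitrary polarisation vectors $\varepsilon_a$. The metric is $(+---)$ and $\hat Q=\gamma\cdot Q$. For a set $I$ of photons we write $k_I=\sum_{a\in I}k_a$. The wave vectors are real, and we assume that

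$$\operatorname{Im}\omega_I\neq0\quad\text{for every non-empty proper subset } I. \tag{2.1}$$

The signs of these imaginary parts label the branches [8].

With $S(Q)=(\hat Q-m)^{-1}$, the amplitude at Matsubara frequencies is

$$\Gamma_N=(-1)^{N-1}e^N\sum T\sum_{Q^0}\int\!\frac{d^3q}{(2\pi)^3}\operatorname{tr}\big[\hat\varepsilon_NS(Q+k_{1\ldots N-1})\cdots\hat\varepsilon_2S(Q+k_1)\hat\varepsilon_1S(Q)\big]. \tag{2.2}$$

The first sum is over the orderings of $1,\dots,N-1$, and $Q^0=\mu+(2n+1)\pi iT$. The sign is that of an effective Lagrangian, so that a constant $A^0$ generates the pressure.

For $N=4$ the integral is only conditionally convergent, and it must be defined gauge invariantly. We use Pauli–Villars regulators [9]. That is, we add the integrands for the masses $m_j^2=m^2+jM^2$, $j=0,1,2$, with weights $c_j=1,-2,1$. We let $M\to\infty$ at fixed $T$ and $\mu$.

The frequency sum is converted into forward scattering amplitudes in the usual way [10]. It equals the sum of the residues at the poles of the propagators, weighted with

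$$f(z)=\frac1{e^{(z-\mu)/T}+1}.$$

The unweighted residues add up to zero, so we may use $f(z)-f(0)$ instead. By (2.1) the poles are simple, and the periodicity of $f$ removes the external frequencies from its argument.

We next shift $\mathbf q$ in each residue, so that the line which is on shell has momentum $\pm Q$, with $Q=(E,\mathbf q)$ and $E=(q^2+m^2)^{1/2}$. A single residue is $O(1)$ at large $q$, and each derivative with respect to $m^2$ lowers it by two powers of $q$. Its regulated form is a second difference in $m^2$. This is $O(q^{-4})$ and hence integrable, so the shifts are allowed.

The residues combine into

$$B_N(Q)=\frac{(-1)^{N-1}}4\sum_{\text{all }N!\text{ orderings}}\operatorname{tr}\big[(\hat Q+m)\hat\varepsilon_NS(Q+k_{1\ldots N-1})\cdots S(Q+k_1)\hat\varepsilon_1\big]. \tag{2.3}$$

Reversing the order of the matrices in the trace gives $B_N(-Q)=(-1)^NB_N(Q)$. With $d\nu=d^3q/[(2\pi)^32E]$ we therefore have

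$$\Gamma_N=4e^N\lim_{M\to\infty}\int\sum_jc_j\,\big[d\nu\;h_N(E)\,B_N(Q)\big]_{m\to m_j}, \tag{2.4}$$

$$h_N(E)=f(E)-f(0)-(-1)^N\big[f(-E)-f(0)\big]. \tag{2.5}$$

For $\mu=0$ and even $N$, $h_N=-\tanh(E/2T)$. Equation (2.4) defines the continuation to all frequencies obeying (2.1).

The denominators in (2.3) factorise as

$$2Q\cdot k_I+k_I^2=(E+\omega_I-E')(E+\omega_I+E'),$$

where $E'$ is the real energy belonging to $\mathbf q+\mathbf k_I$. Their modulus is at least $(\operatorname{Im}\omega_I)^2$, so $B_N$ is bounded when $E$ is bounded.

## III. The behaviour at large electron momentum

Individual terms of (2.3) grow like $E$. We show that their sum is $O(E^{2-N})$, and that its leading part is a total derivative on the mass shell. The method is a WKB factorisation in which the classical phase is found first.

Let $t_a$ be commuting parameters with $t_a^2=0$. Put $\tau_a=t_ae^{-ik_a\cdot x}$ and $\tau_I=\prod_{a\in I}\tau_a$. The product $\tau$ of all $N$ factors is independent of $x$. We write

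$$P=i\partial,\qquad \Pi=P+\sum_a\tau_a\varepsilon_a,\qquad d_I=k_I\cdot Q .$$

Thus $P\tau_I=k_I\tau_I$ and $|d_I|\ge E\,|\operatorname{Im}\omega_I|$.

We first look for a phase $\phi=\sum_I\tau_I\phi_I$, summed over non-empty proper subsets, which solves the Hamilton–Jacobi equation

$$p^2=Q^2+2\tau\lambda_N,\qquad p\equiv Q+\sum_a\tau_a\varepsilon_a+P\phi\equiv Q+\sum_I\tau_Iw_I . \tag{3.1}$$

Comparing coefficients gives

$$w_a=\varepsilon_a-k_a\frac{\varepsilon_a\cdot Q}{d_a},\qquad w_I=-\frac{k_I}{d_I}\sum_{J|J'=I}w_J\cdot w_{J'},\qquad \lambda_N=\sum_{J|J'=\{1,\dots,N\}}w_J\cdot w_{J'} . \tag{3.2}$$

The sums are over unordered splittings into two non-empty parts. By induction, $w_I$ is homogeneous in $Q$ of degree $1-|I|$. Hence $\lambda_N$ has degree $2-N$. It is clearly symmetric in all the photons.

Now consider the squared Dirac operator

$$\hat\Pi^2=\Pi^2+\sum_a\tau_a\sigma_a,\qquad \sigma_a=\tfrac12[\hat k_a,\hat\varepsilon_a].$$

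Take $\psi=e^{-iQ\cdot x+\phi}U$, where $U=1+\sum_I\tau_IU_I$ is a $4\times4$ matrix. By (3.1),

$$(\hat\Pi^2-Q^2)\psi=e^{-iQ\cdot x+\phi}\Big[2\tau\lambda_N+(P\cdot p)+2p\cdot P+P^2+\sum_a\tau_a\sigma_a\Big]U .$$

All terms with $I$ a proper subset cancel if

$$(2d_I+k_I^2)\,U_I=-\sum_{\emptyset\ne J\subseteq I}\big(k_J\cdot w_J+2w_J\cdot k_{I\setminus J}+\sigma_J\big)U_{I\setminus J}, \tag{3.3}$$

where $U_\emptyset=1$ and $\sigma_J=0$ for $|J|>1$. What remains is

$$(\hat\Pi^2-Q^2)\psi=\tau\,(2\lambda_N+R)\,e^{-iQ\cdot x}. \tag{3.4}$$

Here $R$ is the sum in (3.3), without the minus sign, for $I=\{1,\dots,N\}$ and proper $J$.

The matrix $R$ is even in the $\gamma$ matrices and has no explicit dependence on $m$. Put $Q=E(1,\mathbf v)$. Induction on (3.3) shows that $E^{|I|}U_I$ and $E^{N-1}R$ are analytic in $1/E$ near zero, uniformly for $|\mathbf v|\le1$.

To relate this to $B_N$, put $Q^2=m^2$ and

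$$\chi=(\hat\Pi+m)\psi=e^{-iQ\cdot x}\sum_I\tau_I\chi_I,\qquad \chi_\emptyset=\hat Q+m .$$

Then $(\hat\Pi-m)\chi$ equals the right side of (3.4). For proper subsets this gives

$$\chi_I=-S(Q+k_I)\sum_{a\in I}\hat\varepsilon_a\chi_{I\setminus a},$$

which generates the chains of propagators in (2.3). For the full set $I$ it gives

$$(\hat Q-m)\chi_I+\sum_a\hat\varepsilon_a\chi_{I\setminus a}=2\lambda_N+R .$$

Multiply on the left by $\hat Q+m$ and take the trace. Since $(\hat Q+m)^2=2m(\hat Q+m)$, we get $8mB_N=m(8\lambda_N+\operatorname{tr}R)$. Thus $B_N=\lambda_N+\frac18\operatorname{tr}R$, for $m=0$ also by continuity.

Both $B_N$ and $\lambda_N$ have parity $(-1)^N$ in $Q$, so the term of order $E^{1-N}$ in $\operatorname{tr}R$ vanishes. We conclude that

$$|B_N-\lambda_N|\le C\,E^{-N}\qquad(E\ge E_0), \tag{3.5}$$

with $C$ and $E_0$ independent of $m$.

We now write $\lambda_N$ as a total derivative. Define

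$$\xi_a(Q)=(k_a\cdot Q)\,\varepsilon_a-(\varepsilon_a\cdot Q)\,k_a,\qquad L_a=\xi_a\cdot\frac{\partial}{\partial Q}. \tag{3.6}$$

The vector $\xi_a$ is the Lorentz force due to photon $a$, and $L_a$ generates a complex Lorentz transformation.

Let $\tilde p$ be $p$ with $t_N=0$. It satisfies $\tilde p^2=Q^2$ and

$$P^\alpha\tilde p^\beta-P^\beta\tilde p^\alpha=\sum_{a<N}\tau_a\big(k_a^\alpha\varepsilon_a^\beta-k_a^\beta\varepsilon_a^\alpha\big).$$

Contracting with $\tilde p_\alpha$ gives $(\tilde p\cdot P)\tilde p=\sum_{a<N}\tau_a\xi_a(\tilde p)$. For any function $g(x,Q)$, the chain rule then gives

$$(\tilde p\cdot P)\,g(x,\tilde p)=(\mathcal Dg)(x,\tilde p),\qquad \mathcal D=Q\cdot P+\sum_{a<N}\tau_aL_a . \tag{3.7}$$

If $\phi'$ is the part of $\phi$ containing $t_N$, the corresponding terms of (3.1) read

$$(\tilde p\cdot P)\phi'=\tau\lambda_N-\tau_N\,\varepsilon_N\cdot\tilde p . \tag{3.8}$$

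Choose $g=\sum_J\tau_J\tau_Ng_J(Q)$, summed over the proper subsets of $\{1,\dots,N-1\}$, with

$$g_\emptyset=-\frac{\varepsilon_N\cdot Q}{d_N},\qquad g_J=-\frac1{d_{J\cup N}}\sum_{a\in J}L_ag_{J\setminus a}.$$

Then $\mathcal Dg=\tau r-\tau_N\,\varepsilon_N\cdot Q$, where $r=\sum_{a<N}L_ag_{\{1,\dots,N-1\}\setminus a}$.

By (3.7) and (3.8), the difference $y=\phi'-g(x,\tilde p)$ obeys

$$(\tilde p\cdot P)y=\tau(\lambda_N-r).$$

A lowest non-vanishing coefficient $y_I$ with $I$ proper would satisfy $d_Iy_I=0$, which is impossible. So $y$ is a multiple of $\tau$, and $Py=0$. It follows that $\lambda_N=r$, that is,

$$\lambda_N=\sum L_1\frac1{d_1}L_2\frac1{d_{12}}\cdots L_{N-1}\frac{\varepsilon_N\cdot Q}{d_{1\ldots N-1}} . \tag{3.9}$$

The sum is over the orderings of $1,\dots,N-1$, and each $L_a$ acts on everything to its right.

After integration by parts, (3.9) is the iterated solution of the collisionless Boltzmann equation given in [5]. Equations (3.5) and (3.9) therefore prove the correspondence proposed there, for every $N$.

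## IV. The infinite-temperature limit

The measure $d\nu$ is Lorentz invariant, and $\mathbf q\cdot\boldsymbol\xi_a=E\,\xi_a^0$. For $m>0$, Gauss's theorem gives

$$\int_{q<\Lambda}d\nu\;L_ag=\frac{\Lambda}{4\pi^2}\,\big\langle\xi_a^0\,g\big\rangle_{q=\Lambda}, \tag{4.1}$$

where the brackets denote the average over the directions of $\mathbf q$.

For $m=0$ the same theorem holds between two radii. If $g$ has degree $-2$, the flux does not depend on the radius, and so

$$\langle L_ag\rangle=0\qquad(Q^2=0,\ g\text{ of degree }-2). \tag{4.2}$$

By (3.9), $\lambda_4$ is a sum of terms of this kind. Hence $\langle\lambda_4\rangle=0$ on the light cone. This average is proportional to the coefficient of $\log T$, so we have the direct cancellation which was sought in [2].

For $m>0$, $\langle\lambda_4\rangle$ is $E^{-2}$ times a smooth function of $q/E$ which vanishes at $q/E=1$. It is therefore $O(m^2/E^4)$. Together with (3.5), this gives at large $E$

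$$\langle B_N\rangle=O(E^{-4})\quad(N\ge4\text{ even}),\qquad \langle B_N\rangle=O(E^{-3})\quad(N\ge5\text{ odd}). \tag{4.3}$$

Each mass in (2.4) can thus be treated separately, provided that the angular integral is done first.

Consider a regulator, whose mass tends to infinity. By (3.5) we may replace $B_N$ by $\lambda_N$, with an error $O(M^{2-N})$. For $N\ge5$ the remaining integral is $O(M^{4-N})$ and disappears. For $N=4$ we have $h_4=-1$ up to exponentially small terms, and we meet

$$\Phi=\lim_{\Lambda\to\infty}\int_{q<\Lambda}d\nu\,\lambda_4 . \tag{4.4}$$

By (4.1), this is a flux through the sphere at infinity. It is the same for every positive mass. Since $c_1+c_2=-1$, the regulators together contribute $\Gamma_\infty\equiv4e^4\Phi$. We obtain the exact formula

$$\Gamma_N=\delta_{N4}\,\Gamma_\infty+\frac{e^N}{\pi^2}\int_m^\infty q\,dE\;h_N(E)\,\langle B_N\rangle . \tag{4.5}$$

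It remains to bound the integral. Both $|f'|$ and $T|f''|$ are at most $T^{-1}e^{-|z-\mu|/T}$. For $|z|\le\Theta/2$ this implies $|f'|\le1/\Theta$ and $|f''|\le3/\Theta^2$. Hence

$$|h_N|\le C\min(1,E/\Theta)\quad(N\text{ even}),\qquad |h_N|\le C\min(1,E^2/\Theta^2)\quad(N\text{ odd}).$$

With (4.3) and the boundedness of $B_N$ at small $E$, the integral in (4.5) is $O(1/\Theta)$. This proves (1.1), uniformly in $\mu/T$.

For $\mu=0$ and even $N$ we can also give the first correction. Using $|\tanh x-x|\le\min(x,x^3)$ for $x\ge0$, we find

$$\Gamma_N=\delta_{N4}\,\Gamma_\infty-\frac{e^NC_N}{2\pi^2T}+O(T^{-2}),\qquad C_N=\int_0^\infty q^2dq\,\langle B_N\rangle . \tag{4.6}$$

The Appendix shows that $C_N$ does not vanish identically for any even $N\ge4$. Thus adding more legs does not increase the suppression, in contrast to the static case [4].

For bounded momenta, all the constants above grow at most like a power of $1/\min_I|\operatorname{Im}\omega_I|$. Analytic functions with such a bound have boundary values as distributions, controlled by the same constants [11]. In that sense (1.1) also holds at real frequencies.

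## V. The quartic action

To evaluate $\Phi$, write $X_{ab}=\xi_a\cdot\xi_b$. From (3.6),

$$L_a\frac{\varepsilon_b\cdot Q}{d_b}=\frac{X_{ab}}{d_b^2}. \tag{5.1}$$

Since $d_{123}=-d_4$, Eqs. (3.9) and (4.1) give

$$\Phi=-\frac1{4\pi^2}\sum_{(123)}\Big\langle\frac{\xi_1^0}{Q^0d_1}\;L_2\,\frac{X_{34}}{d_{12}d_4^2}\Big\rangle .$$

The sum is over the six orderings. Here and below, averages are taken at $Q=v=(1,\mathbf n)$.

We have inserted $1/Q^0=1$ so that the integrand has degree $-2$. Then (4.2) allows us to integrate $L_2$ by parts. By (5.1),

$$L_2\frac{\xi_1^0}{Q^0d_1}=-\frac{\omega_1X_{12}}{d_1^2}-\frac{\xi_1^0\xi_2^0}{d_1}.$$

We symmetrise the last term in $1$ and $2$, using $(d_1^{-1}+d_2^{-1})/d_{12}=1/(d_1d_2)$. The result is

$$\boxed{\;\Gamma_\infty=-\frac{e^4}{\pi^2}\sum_{(123)}\Big\langle\frac{X_{34}}{d_4^2}\Big[\frac{\xi_1^0\,\xi_2^0}{2d_1d_2}+\frac{\omega_1X_{12}}{d_1^2\,d_{12}}\Big]\Big\rangle\;} \tag{5.2}$$

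This is gauge invariant, because the polarisations enter only through the $\xi_a$. It is symmetric in all four photons, because $\lambda_4$ is. We may therefore replace the sum by one quarter of the sum over all 24 orderings. For a plane wave, $Y=i\xi$, $D=-id$ and $\partial_t=-i\omega$. These substitutions turn (5.2) into (1.2), with $D^{-1}$ understood on the chosen branch.

As a first example, let all $\omega_a\to0$ with $\mathbf k_1,\mathbf k_2,\mathbf k_3$ linearly independent. The averages stay finite (see the Appendix). So terms with an explicit frequency drop out, and $\xi_a^0\to\varepsilon_a^0d_a$. Equations (5.1) and (4.2) give

$$\langle X_{34}/d_4^2\rangle=2\langle\xi_3^0\,\varepsilon_4\cdot v/d_4\rangle .$$

Summing with the help of $d_1+d_2+d_3=-d_4$, we find

$$\Gamma_\infty\to\frac{2e^4}{\pi^2}\,\varepsilon_1^0\varepsilon_2^0\varepsilon_3^0\varepsilon_4^0 . \tag{5.3}$$

This is the static value found in [2], up to the overall sign convention. It corresponds to the term $\mu^4/12\pi^2$ in the pressure.

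Next take uniform fields, $\mathbf k_a=0$. Then $d_a=\omega_a$ and $\xi_a=\omega_a(\boldsymbol\varepsilon_a\cdot\mathbf n,\boldsymbol\varepsilon_a)$. The orderings $(123)$ and $(213)$ together contribute to the sum in (5.2)

$$\frac{\omega_3}{\omega_4}\Big\langle\big[(\boldsymbol\varepsilon_3\!\cdot\!\mathbf n)(\boldsymbol\varepsilon_4\!\cdot\!\mathbf n)-\boldsymbol\varepsilon_3\!\cdot\!\boldsymbol\varepsilon_4\big]\big[2(\boldsymbol\varepsilon_1\!\cdot\!\mathbf n)(\boldsymbol\varepsilon_2\!\cdot\!\mathbf n)-\boldsymbol\varepsilon_1\!\cdot\!\boldsymbol\varepsilon_2\big]\Big\rangle=\frac{2\omega_3}{15\,\omega_4}\,Z,$$

where $Z$ is the sum of the three pairings $(\boldsymbol\varepsilon_a\cdot\boldsymbol\varepsilon_b)(\boldsymbol\varepsilon_c\cdot\boldsymbol\varepsilon_d)$. Hence, for all frequencies,

$$\Gamma_\infty=\frac{2e^4}{15\pi^2}Z,\qquad S_\infty=\frac{e^4}{60\pi^2}\int d^4x\,(\mathbf A^2)^2, \tag{5.4}$$

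where $\mathbf A=-\partial_t^{-1}\mathbf E$.

For general momenta, $\Gamma_\infty$ has branch cuts. Its discontinuity across $\operatorname{Im}\omega_{12}=0$ follows at once from (5.2):

$$\operatorname{Disc}\Gamma_\infty=\frac{2ie^4}{\pi}\,\omega_{12}\,\big\langle\delta(d_{12})\,(w_1\cdot w_2)(w_3\cdot w_4)\big\rangle . \tag{5.5}$$

The factors $w_a\cdot w_b$ are classical Compton amplitudes, so (5.5) describes nonlinear Landau damping. It is nonzero in general. For example, for longitudinal fields along the $z$ axis each $X_{ab}$ is proportional to $1-n_z^2$, and (5.5) is nonzero for $0<|\omega_{12}|<|\mathbf k_{12}|$. The limiting action is therefore not local.

## VI. Discussion

Equation (1.1) says that the thermal part of $\Gamma_N$ tends to $\delta_{N4}\Gamma_\infty$ minus the vacuum amplitude. The cancellation asserted in [3] for uniform fields thus holds for $N\ge6$, and indeed at general momenta. For $N=4$ it fails, by the amount (5.4). In Eq. (15) of [3] the regulator is removed before the momentum integral is done, and this loses the first term of (4.5).

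There is a simple independent check of (5.4). For $\omega\ll m$ the vacuum term is negligible, and each thermal particle keeps its canonical momentum. The effective Lagrangian is then

$$-4\int\frac{d^3q}{(2\pi)^3}\,f(E_{\mathbf q})\,E_{\mathbf q+e\mathbf A}.$$

Its quartic term is $-\frac1{30}e^4(\mathbf A^2)^2\int d^3q\,(2\pi)^{-3}f\,\nabla^4E$. As $T\to\infty$ we may put $f=\frac12$. Since $\int d^3q\,\nabla^4E=-8\pi$, we recover (5.4). The analogous intraband response is known in Dirac and Weyl semimetals [12].

The limit comes entirely from the regulators, as an anomaly does. This explains why it is independent of $m$, $T$ and $\mu$. It also sharpens the comparison with two-dimensional QED made in [2]. In two dimensions the flux survives for $N=2$, and the steps leading to (4.5) give

$$\frac{e^2}{2\pi}\sum_{v=(1,\pm1)}\xi_1^0\,\frac{\varepsilon_2\cdot v}{k\cdot v}=\frac{e^2}{\pi}\Big[\varepsilon_1\cdot\varepsilon_2-\frac{(\varepsilon_1\cdot k)(\varepsilon_2\cdot k)}{k^2}\Big],\qquad k=k_1 .$$

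This is the anomaly term which was found there to remain at infinite temperature. The action (1.2) arises in four dimensions by the same mechanism. Its first factor, $Y\cdot D^{-2}Y$, is the density which appears in the hard thermal loop action [13].

Our results are restricted to one loop, with the external momenta held fixed. We have not estimated higher-loop corrections, which will matter in a real plasma when the momenta are sufficiently soft.

## Appendix

We first express (5.2) in elementary functions, using the Lorentz invariance of averages of degree $-2$, as in [2,14]. The basic integral is

$$\ell(a,b)=\Big\langle\frac1{(a\cdot v)(b\cdot v)}\Big\rangle=\int_0^1\frac{dx}{[xa+(1-x)b]^2}=\frac1{2\sqrt\Delta}\log\frac{a\cdot b+\sqrt\Delta}{a\cdot b-\sqrt\Delta}, \tag{A1}$$

where $\Delta=(a\cdot b)^2-a^2b^2$. The parametric form holds when $\operatorname{Re}a$ and $\operatorname{Re}b$ lie in the forward cone, and it fixes the branch. Multiplication by $\pm i$ brings each $k_I$ into this domain.

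Let $a_1,\dots,a_4$ be linearly independent, and at first real and forward timelike. Let $b_i$ be the dual basis, with $b_i\cdot a_j=\delta_{ij}$. Consider

$$K^{\rho\sigma}=\Big\langle\frac{v^\rho v^\sigma}{\prod_i(a_i\cdot v)}\Big\rangle .$$

Insert $v^\rho=\sum_ib_i^\rho(a_i\cdot v)$. In the $i$th term insert also

$$v^\sigma=b_i^\sigma\frac{b_i\cdot v}{b_i^2}+\sum_{j\ne i}\Big(b_j^\sigma-\frac{b_i\cdot b_j}{b_i^2}b_i^\sigma\Big)(a_j\cdot v).$$

The first piece is odd under reflection along the spacelike vector $b_i$. This reflection fixes the three remaining $a$'s, so that piece averages to zero. Therefore

$$K^{\rho\sigma}=\sum_{i\ne j}b_i^\rho\Big(b_j^\sigma-\frac{b_i\cdot b_j}{b_i^2}b_i^\sigma\Big)\,\ell(a_k,a_l), \tag{A2}$$

where $\{k,l\}$ is the complement of $\{i,j\}$. By analyticity and homogeneity, (A2) extends to the complex vectors that we need.

Define

$$H^{\alpha\beta\rho\sigma}(a_1,a_2,a_3,a_4)=\frac{\partial^2K^{\rho\sigma}}{\partial a_{1\alpha}\partial a_{2\beta}}=\Big\langle\frac{v^\alpha v^\beta v^\rho v^\sigma}{(a_1\cdot v)^2(a_2\cdot v)^2(a_3\cdot v)(a_4\cdot v)}\Big\rangle .$$

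With $u=(1,\mathbf 0)$ and $F_a^{\alpha\beta}=\varepsilon_a^\alpha k_a^\beta-k_a^\alpha\varepsilon_a^\beta$, Eq. (5.2) becomes

$$\begin{aligned}\Gamma_\infty=-\frac{e^4}{\pi^2}\sum_{(123)}F_{3\,\kappa\alpha}F_4{}^\kappa{}_\beta\Big[&\tfrac12F_1{}^0{}_\rho F_2{}^0{}_\sigma\,H^{\alpha\beta\rho\sigma}(k_4,u,k_1,k_2)\\&+\omega_1F_{1\,\eta\rho}F_2{}^\eta{}_\sigma\,H^{\alpha\beta\rho\sigma}(k_4,k_1,k_{12},u)\Big].\end{aligned} \tag{A3}$$

Thus $\Gamma_\infty$ is a rational function plus rational multiples of the logarithms (A1). The formula applies when $\mathbf k_1,\mathbf k_2,\mathbf k_3$ are independent and the $b_i^2$ are nonzero. Other configurations follow by continuity.

For independent wave vectors, the $b_i^2$ remain nonzero at $\omega_a=0$, and each $\ell$ is analytic there on every branch. This justifies the finiteness used for (5.3).

Finally we show that $C_N$ in (4.6) is not identically zero. Put $N=2n$, $\mathbf k_a=0$ and $I=\{1,\dots,n\}$. Give the photons in $I$ the polarisation $\varepsilon=(0,1,i,0)/\sqrt2$, and the others $\varepsilon^*$. Take the frequencies close to generic real values which are negative in $I$ and positive outside it, with $-\omega_I>2m$.

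The denominators of (2.3) are now $\omega_J(2E+\omega_J)$. The jump of $C_N$ across $\operatorname{Im}\omega_I=0$ is a nonzero multiple of the residue of $\langle B_N\rangle$ at $2E=-\omega_I$. Only orderings in which the photons of $I$ come first contribute to this residue.

We have $\hat\varepsilon(\hat Q+\hat k_J+m)\hat\varepsilon=2(\varepsilon\cdot Q)\hat\varepsilon$, and similarly for $\varepsilon^*$. So at the pole all these orderings have the same numerator,

$$|2\varepsilon\cdot Q|^{2n-2}\operatorname{tr}\big[(\hat Q+m)\hat\varepsilon^*(\hat Q+\hat k_I+m)\hat\varepsilon\big]=8\,|2\varepsilon\cdot Q|^{2n-2}\big(|\varepsilon\cdot Q|^2-E^2\big).$$

This is negative for almost all directions, since $|\varepsilon\cdot Q|^2\le q^2/2$. At real frequencies each remaining denominator equals $\omega_J(\omega_J-\omega_I)$ with $\omega_I<\omega_J<0$, and is negative too. All the terms have the same sign, so the residue is nonzero. Hence $C_N\ne0$ on at least one of the two branches, and the order $1/T$ cannot be improved for any even $N\ge4$.
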